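\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{A note on passive quantum memory in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} A passive quantum memory stores qubits in the ground space of a local Hamiltonian left in contact with a thermal reservoir. In two dimensions its lifetime can grow at most polynomially with the number $N$ of spins. To our knowledge, no model with bounded finite range interactions was known in which the lifetime is unbounded. We construct such models. Under the Davies dynamics at a fixed positive temperature, they store $k$ qubits for a time $N/(k(\log N)^a)$, where $a$ is an absolute constant. Error syndromes are erased into metastable Ising magnets, whose free energy pays the Landauer cost. The Hamiltonians are fine-tuned and have very small spectral gaps.}

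\section{Introduction}

Let $N=L^2$ qubits occupy the sites of a square, and let their Hamiltonian $H$ be a sum of bounded terms of bounded range. We encode a quantum state in the ground space of $H$, couple each qubit weakly to a reservoir at inverse temperature $\beta$, wait, and decode. Can the time for which decoding succeeds tend to infinity with $L$, at fixed $\beta$? The answer is yes in four dimensions \cite{DKLP,AHHH} and, by recent work, in three \cite{BDL,Yu}.

The usual expectation is that in two dimensions the answer is no \cite{BLPSW}. A planar stabilizer code has string-like logical operators, and a string can be created step by step at bounded energy cost \cite{BT}. A similar process exists for commuting projector models with local topological order \cite{LP}. The reservoir should therefore produce a logical error in bounded time.

Thermodynamics suggests a way around this argument. At positive temperature a ground state is far from equilibrium, and its excess free energy can be of order $N$. Error correction consumes free energy because syndromes must be erased, and by Landauer's principle \cite{La,Be2} the price is $\beta^{-1}\log2$ per bit. A small code suffers only a few errors per unit time. The free energy of the ground state could thus pay for error correction during a time of order $N$.

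There are two obstacles. The free energy must survive until it is needed, although the reservoir acts everywhere. Moreover, no controller is available: any device that uses the free energy has to be built from the same noisy qubits.

In this note we overcome both obstacles for the Davies dynamics, the standard model of weak coupling to a reservoir. The free energy is kept in the signs of many small Ising ferromagnets. The device is a circuit that is executed only virtually, in perturbation theory, and that works in every state of its own qubits. The resulting lifetime is linear in $N$ up to logarithms.

Section~\ref{sec-DM} describes the model and the known bounds, and states the main theorem. Section~\ref{sec-bal} contains the balance equation on which the analysis rests. The memory is described in Section~\ref{sec-er} and its Hamiltonian in Section~\ref{sec-weak}. We comment on the scope of the result in Section~\ref{sec-disc}. All proofs are collected in Section~\ref{sec-proofs}.

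\section{The Douglas--Mghirbi bounds}\label{sec-DM}

We write $X,Y,Z$ for the Pauli matrices and $P_E$ for the eigenprojections of $H$. For an operator $A$ set $A_\omega=\sum_EP_{E+\omega}AP_E$. The Davies generator \cite{Da} with Metropolis rates $\gamma(\omega)=\min(1,\e^{-\beta\omega})$ is
\begin{equation}\label{davies}
\cL_H(O)=\ii[H,O]+\sum_A\sum_\omega\gamma(\omega)
\Big(A_\omega^*OA_\omega-\tfrac12\{A_\omega^*A_\omega,O\}\Big),
\end{equation}
where $A$ runs over the three Pauli matrices of every qubit.

Suppose that the ground space has dimension $2^k$. Prepare it maximally entangled with $k$ noiseless reference qubits, run \eqref{davies} for a time $t$, and apply a decoding channel to the system. The \emph{entanglement fidelity} at time $t$ is the probability of then finding the original maximally entangled state.

The most general limits on the storage time $T$ are due to Douglas and Mghirbi \cite{DM}. They hold for arbitrary encodings, for all bounded finite range Hamiltonians, and for a class of dynamics that contains \eqref{davies}. In dimension $D\geq3$ they read $\log T\leq CL^{D-2}\log^{2D+6}(2+L)$, which is matched up to logarithms by the codes of Yuan \cite{Yu}. In the plane, storing $k$ qubits requires $\log(1+T)\leq C\log^4(2+N/k)$. Section~1.2 of \cite{DM} also records, from earlier work, the stronger planar bound
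\begin{equation}\label{upper}
T\leq N^b
\end{equation}
for a single qubit, where $b$ depends on $\beta$ and on the bounds on the interaction. None of these results is used in our proofs.

\medskip
\noindent{\bf Remark 1.} For commuting planar Hamiltonians the upper bound is linear in $N$ for one qubit, and Wang obtained $T=O((N/k)\log(2+N/k))$ for $k$ qubits; see \cite[Section 1.2]{DM}. For the toric code and Abelian quantum doubles, the relaxation time is bounded uniformly in $N$ \cite{AFH,KLT}.

\medskip
\noindent{\bf Remark 2.} Growing lifetimes in the plane have been obtained with long range interactions \cite{CRL,GHK}. The work closest to ours in spirit is \cite{PKSC}. There a time independent Hamiltonian, not required to be local, protects a qubit against depolarizing noise for a time of order $\log N$.

\medskip
In contrast with the case $D\geq3$, the planar upper bound had no counterpart from below. This leaves the following question.

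\begin{quote}{\bf Problem.} \emph{Is there a family of planar Hamiltonians, with uniformly bounded strength and range, whose storage time under \eqref{davies} diverges at fixed temperature? If so, is polynomial growth as in \eqref{upper} possible?}
\end{quote}

Both answers are affirmative.

\begin{theorem}\label{main}
There are absolute constants $a,r,L_0$ with the following property. Let $L\geq L_0$ and $N=L^2$, and let the integer $k\geq1$ and the time $T\geq1$ satisfy
\[
kT\leq N/(\log N)^a.
\]
Then there is a Hamiltonian $H$ on the qubits of $\{1,\dots,L\}^2$ such that:
\begin{enumerate}
\item[{\rm(1)}] All terms of $H$ have diameter at most $r$. They are Ising bonds $-Z_xZ_y$, at most four per qubit, and further terms whose norms sum to at most $1/N$.
\item[{\rm(2)}] The ground state projection $P$ has rank $2^k$. If $O$ acts on at most $\log N$ qubits, then $POP$ is within $\|O\|/N$ of a multiple of $P$.
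\item[{\rm(3)}] There is a decoder for which the entanglement fidelity is at least $1-1/N$ for all $t\in[0,T]$ and all $\beta\in[5,L]$. It consists of Pauli measurements, a polynomial time classical computation, and a Pauli correction.
\end{enumerate}
\end{theorem}

Multiplying $H$ by a constant covers any fixed $\beta>0$. Together with \eqref{upper}, the theorem shows that the optimal planar storage time for one qubit is $N^{\Theta(1)}$ at low temperature.

\section{The balance equations}\label{sec-bal}

Let $\rho_\beta$ be the Gibbs state of $H$ and let $S(\,\cdot\,|\,\cdot\,)$ denote relative entropy. The entropy produced by the dynamics up to time $t$ is \cite{Sp}
\[
\Sigma_t=S(\rho_0|\rho_\beta)-S(\rho_t|\rho_\beta)\geq0.
\]
If $\rho_0$ is supported in the ground space, then $S(\rho_0|\rho_\beta)\leq N\log2$. Hence
\begin{equation}\label{budget}
\Sigma_t\leq N\log2
\end{equation}
for all $t$. This is the budget mentioned in the introduction. To control how it is spent, we use the fact that $\cL_H$ is not continuous in $H$: a perturbation of vanishing size can impose new conservation laws.

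Let $\cH=\mathbb C^2\otimes\cH'$ be the Hilbert space of finitely many qubits, where $\mathbb C^2$ is a logical qubit. Let $H_0$ be a Hamiltonian and $\cA$ a commutative $*$-algebra, both acting on $\cH'$. We say that a sequence of Hamiltonians $H_m$ acting on $\cH'$ \emph{pins} $\cA$ if $H_m\to H_0$ and every projection in $\cA$ is a limit of spectral projections of the $H_m$.

Set $\widetilde A=\sum_\omega\gamma(\omega)^{1/2}A_\omega$ and
\[
\cD_H(O)=\sum_A\Big(\widetilde A^*O\widetilde A-\tfrac12\{\widetilde A^*\widetilde A,O\}\Big).
\]
We add one reference qubit, and denote by $M_4$ the algebra of the reference and logical qubits.

\begin{proposition}\label{balance}
Suppose that $H_m$ pins $\cA$ and that $\beta_m\to\beta$. Let $\rho^m_t$ be the Davies evolution, for $H_m$ and $\beta_m$, of a state commuting with $H_m$. Then a subsequence of $\rho^m_t$ converges locally uniformly in $t$. The limit $\rho_t$ commutes with $\cA$ and satisfies
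\begin{equation}\label{bal}
\frac{d}{dt}\rho_t(O)=\rho_t(\cD_{H_0}(O))\qquad\text{for all }O\in M_4\otimes\cA.
\end{equation}
\end{proposition}

Thus the observables in $M_4\otimes\cA$ change only through the noise associated with $H_0$. At the same time, the state is invariant under every unitary in $\cA$. We shall choose $\cA$ so that this invariance erases syndromes.

\section{Erasure of the syndrome}\label{sec-er}

\subsection{Setup}

We describe a memory for one qubit. Fix an odd integer $\ell\geq3$ and a time $T\geq1$. Set $n=\ell^2$ and $R=3n$.

\medskip
\noindent\emph{The code.} We place $n$ data qubits on a line, in $\ell$ blocks of length $\ell$, and use Shor's code \cite{Sh}. Its checks are the operators $Z_xZ_{x+1}$ within a block and the products of $X_x$ over two consecutive blocks. Its distance is $\ell$. The logical qubit is generated by $\bar X=\prod_xX_x$ and $\bar Z=\prod_xZ_x$.

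Let $s\in\mathbb F_2^{n-1}$ be the syndrome. Let $\varphi\in\mathbb F_2^2$ record the eigenvalues of $X_{\rm ref}\bar X$ and $Z_{\rm ref}\bar Z$, so that $\varphi=0$ is the state to be stored. Each of the $R$ single-qubit Pauli errors shifts $s$ by some $e\neq0$. It shifts $\varphi$ by an amount $u(e)$ that depends only on $e$, because the distance is at least three.

Let $q\leq R$ be the number of distinct shifts $e$. List them as a sequence $e_1,e_2,\dots$ of period $q$. For each $i$ fix an operator $D_i$ that shifts $s$ by $e_i$ and is a product of pairs $X_xX_{x+1}$ followed by pairs $Z_xZ_{x+1}$. Up to a phase, it is obtained by multiplying an error with syndrome $e_i$ by $\bar X$ and $\bar Z$ as needed. It commutes with $\bar X$ and $\bar Z$.

\medskip
\noindent\emph{The magnets.} An \emph{island} is an $\ell\times\ell$ square of spins with Hamiltonian $-\sum_{x\sim y}Z_xZ_y$ and free boundary conditions. The operators $Z_xZ_y$ in this sum are its \emph{bond variables}. Its \emph{sign} is the sign of the sum of the $Z_x$ over its bottom row. The island is \emph{critical} if this sum is $\pm1$.

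We take
\[
M=q\lceil2RT+\ell\rceil
\]
\emph{cells}, numbered $1,\dots,M$, each consisting of $\ell$ islands. The Hamiltonian $H_0$ is the sum of the island Hamiltonians, and $\sigma$ denotes the configuration of all island spins. Let $F_{ij}$ be the product of the $X_x$ over island $j$ of cell $i$. It reverses the sign of this island and commutes with all bond variables. The system may contain further qubits, on which $H_0$ and the algebra $\cA$ defined below act trivially.

\medskip
\noindent\emph{The record.} A cell is \emph{blank} if all its islands have positive sign. We add a fictitious cell $0$ which is never blank. An index $i\in\{0,\dots,M\}$ is \emph{active} in $(s,\sigma)$ if
\begin{enumerate}
\item[(a)] all cells after $i$ are blank;
\item[(b)] $i=0$, or one of the cells $\max(0,i-q),\dots,i-1$ is not blank;
\item[(c)] $s=e_i$ if cell $i$ is blank, and $s=0$ otherwise.
\end{enumerate}
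At most one index is active. Indeed, let $p$ be the last cell that is not blank. If $s=0$, only $p$ can be active. If $s\neq0$, an active index satisfies $p<i\leq p+q$ and $e_i=s$, which determines it.

Let $C_i$ be the indicator that $i$ is active. For $i\geq1$, let $w_i$ be the indicator that $i$ is active or cell $i$ is not blank. The decoder measures $s$ and $\sigma$ and applies the logical Pauli operator that shifts $\varphi$ by
\[
f=\sum_{i=1}^Mw_i\,u(e_i).
\]
Its entanglement fidelity is at least the probability of the event
\[
\cG=\{\text{some index is active and }\varphi=f\}.
\]

\medskip
\noindent\emph{The algebra.} Define an isometry $V$ on each subspace of fixed $(s,\sigma)$ as follows. It writes the values of all $C_i$ and $w_i$ into new qubits, and it applies $D_i$ if $i$ is active and cell $i$ is blank. Let $\widehat C_i$ and $\widehat w_i$ be the projections on the value $1$ of these new qubits. Then $V^*\widehat C_iV=C_i$ and $V^*\widehat w_iV=w_i$. Set
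\[
K_{ij}=V^*\,\widehat C_iF_{ij}\,V.
\]

Conditions (a) and (b) do not involve cell $i$, and (c) assigns exactly one syndrome to each content of that cell. On all these configurations, $V$ writes the same values and resets the syndrome to $0$. Hence the commuting operators $\widehat C_i$, $\widehat w_i$ and $\widehat C_iF_{ij}$ preserve the range of $V$.

It follows that the $C_i$, the $w_i$, the $K_{ij}$ and the bond variables commute with each other. They also commute with $\bar X$ and $\bar Z$. We let $\cA$ be the algebra that they generate. Note that $K_{ij}^2=C_i$. When $i$ is active, $K_{ij}$ reverses island $j$ of cell $i$ and adjusts the syndrome according to (c).

\subsection{The lifetime in the pinned limit}

Initially all spins point up and the index $0$ is active. An error on the data makes a blank cell active. Invariance under $\cA$ spreads the state evenly over the $2^\ell$ sign patterns of that cell, and the syndrome is nonzero for only one of them. The syndrome is thereby erased, at the price of $\ell$ bits of entropy. The position of the cell records which error occurred, and the next error uses a later cell.

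\begin{proposition}\label{lifetime}
Let $\beta\geq5$. Suppose that $\rho_t$ commutes with $\cA$ and satisfies \eqref{bal}, and that in the state $\rho_0$ one has $\varphi=0$, $s=0$ and all island spins up. Then for $t\in[0,T]$,
\[
1-\rho_t(\cG)\leq(2+RT)2^{-\ell}+12M\ell^3T^2\e^{-\ell}.
\]
\end{proposition}

\section{Weak local interactions}\label{sec-weak}

It remains to pin $\cA$ by local Hamiltonians. We use perturbative gadgets in the tradition of \cite{KKR,OT}, and we spread circuits out in space as in \cite{OT}. The usual gadgets require their mediator qubits to be in the ground state. Our mediators have vanishing energies and are randomized by the reservoir, so we need a construction that controls the entire spectrum.

\subsection{Setup}

Write $J_a(b)=\frac12(ab+ba)$. An \emph{expression} is a finite rooted tree whose vertices $v$ are labelled by self-adjoint operators $a_v$. Each internal vertex has an additional qubit, its \emph{mediator}, with Pauli matrices $X_v,Y_v,Z_v$. The labels do not act on the mediators. We denote the parent of $v$ by $v^-$, with the convention that $X_{v^-}=1$ at the root.

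Set $b_v=a_v$ at the leaves, and
\[
b_v=Z_v\,J_{a_v}\Big(\sum_{w:\,w^-=v}b_w\Big)
\]
at the internal vertices. The \emph{value} of the expression is $K=b_{\rm root}$.

\begin{proposition}\label{gadget}
For any $\epsilon>0$ and $B>0$ there are positive numbers $\Delta_v,\lambda_v,\kappa_v$ and a unitary $U$ such that
\begin{equation}\label{G}
G=\sum_{v\ \rm internal}\big(\Delta_vZ_v+\lambda_vX_{v^-}X_va_v-\kappa_vZ_va_v^2\big)
+\sum_{v\ \rm leaf}\lambda_vX_{v^-}a_v
\end{equation}
satisfies
\[
\|U-1\|\leq\epsilon,\qquad\Big\|U^*GU-\sum_v\Delta_vZ_v-K\Big\|\leq\epsilon.
\]
Distinct values of the family $(Z_v)$ give eigenvalues of $\sum_v\Delta_vZ_v$ that differ by at least $B$. Any operator that acts trivially on the mediators and commutes with all labels commutes with $G$ and $U$.
\end{proposition}

The operator $G$ has to be scaled down until it is much weaker than $H_0$. For this reason its labels must commute with the bond variables. The reversal of an island cannot be built from local labels of this kind, and we obtain it by tunneling instead.

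Consider one island, with reversal $F$ and a marked spin $x_0$ in its bottom row, and one mediator $v$. Let $H_J=-\sum_{x\sim y}J_{xy}Z_xZ_y$ and
\begin{equation}\label{tun}
h(\delta)=H_J+\delta\Big(X_vX_{x_0}+\sum_{x\neq x_0}X_x\Big).
\end{equation}

\begin{proposition}\label{tunnel}
For almost every $J$ there are unitaries $U_\delta\to1$ and real functions $E_\delta$, $\tau$ of the bond variables such that, as $\delta\to0$,
\[
U_\delta^*h(\delta)U_\delta=E_\delta+\delta^nX_v\,\tau F+o(\delta^n).
\]
Moreover, $E_\delta\to H_J$ and $\tau$ vanishes nowhere.
\end{proposition}

\subsection{Pinning in the plane}

From now on, ``bounded'' means bounded by an absolute constant, and $C$ denotes absolute constants. Enumerate the operators $C_i$, $w_i$, $K_{ij}$ as $K_1=C_0,K_2,K_3,\dots$. Let $B_\alpha$ be the corresponding operator $\widehat C_i$, $\widehat w_i$ or $F_{ij}$.

\begin{proposition}\label{layout}
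There is an expression with one leaf for each $\alpha$, and a placement of all qubits in a rectangle of height $h\leq\ell^C$ and length $(M+1)h$, with the following properties.
\begin{enumerate}
\item[{\rm(1)}] Each lattice point carries a bounded number of qubits. The islands are placed as squares and the data qubits as a segment.
\item[{\rm(2)}] The internal labels commute with $\bar X$, $\bar Z$ and the bond variables.
\item[{\rm(3)}] If the leaves are labelled $\Lambda_\alpha B_\alpha$, where the $\Lambda_\alpha$ are real functions of the bond variables, then
\[
K=\sum_\alpha\zeta_\alpha\Lambda_\alpha K_\alpha.
\]
Here $\zeta_\alpha$ is a positive number times a product of mediator operators $Z_v$, and does not depend on the $\Lambda$'s.
\item[{\rm(4)}] The mediator of $v$ is at bounded distance from that of $v^-$ and from every qubit on which $a_v$ acts. The parent of a leaf $\widehat C_i$ or $\widehat w_i$ is at bounded distance from that qubit. The parent of a leaf $F_{ij}$ has no other child and is at bounded distance from the marked spin of that island.
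\end{enumerate}
\end{proposition}

These three propositions give the Hamiltonians we need.

\begin{proposition}\label{pin}
On the qubits of Proposition~\ref{layout} there is a sequence $H_m$ that pins $\cA$. The difference $H_m-H_0$ is a sum of terms of bounded range whose norms sum to $o(1)$. The ground state projection $P_m$ of $H_m$ has rank two and satisfies $\|(1-\Pi)P_m\|\to0$, where $\Pi$ projects on $s=0$ and all island spins up.
\end{proposition}

\section{Discussion}\label{sec-disc}

\noindent\emph{The source of free energy.} The memory is never in equilibrium while it works. The spins inside an island thermalize, but its sign remains known, and each error on the data randomizes $\ell$ signs. Protection ends when the blank cells run out. By \eqref{budget}, no memory started in its ground space and producing entropy at a rate bounded below can operate for longer than $O(N)$. Among such memories, Theorem~\ref{main} with $k=1$ is optimal up to logarithms. We do not know whether \eqref{upper} holds with $b=1+o(1)$ for all planar Hamiltonians.

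\bigskip
\noindent\emph{The order of limits.} The generator \eqref{davies} resolves all Bohr frequencies. It describes the weak coupling limit taken at fixed $L$, and our construction uses this in an essential way. The level spacings of our Hamiltonians decrease extremely fast with $L$, and a physical reservoir would have to be coupled more weakly still. We claim nothing about a coupling that stays fixed as $L\to\infty$.

\bigskip
\noindent\emph{Stability.} The Hamiltonians are not translation invariant and are not uniformly gapped. The construction tolerates no perturbation of size independent of $L$. Some authors call a memory self-correcting as soon as its lifetime diverges \cite{GHK}. Others require exponential growth or stability under perturbations, and our models have neither.

\bigskip
\noindent\emph{Conclusion.} Bounded strength, finite range, planarity and the dynamics \eqref{davies} do not imply a bounded lifetime, or even a subpolynomial one. The planar bound \eqref{upper} is sharp up to its exponent. Any stronger no-go theorem has to use a further hypothesis, such as commutativity, stability, an encoding in equilibrium, or locality of the jump operators.

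\section{Proofs}\label{sec-proofs}

\paragraph{Preliminaries.} All Hilbert spaces are finite dimensional, and all limits are taken with the set of qubits fixed. We shall repeatedly use the following consequence of the Riesz formula. Suppose that the distinct eigenvalues of a self-adjoint operator are at least $g$ apart, and add a self-adjoint perturbation of norm $\epsilon\leq g/4$. Then each eigenvalue splits into a cluster, and the clusters keep their order. The spectral projection of each cluster is within $C\epsilon/g$ of the original eigenprojection.

\paragraph{Proof of Proposition \ref{balance}.}
The Davies semigroup commutes with the Hamiltonian flow, so $\rho^m_t$ commutes with $H_m$ for all $t$. The generators are uniformly bounded, and the Arzel\`a--Ascoli theorem gives a convergent subsequence. Since $\rho_t^m$ commutes with the spectral projections of $H_m$, the limit commutes with $\cA$.

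Every $O\in M_4\otimes\cA$ is a limit of operators $O_m$ commuting with $H_m$. For $\omega\neq\omega'$, the expectations of $A_\omega^*O_mA_{\omega'}$ and $\{A_\omega^*A_{\omega'},O_m\}$ vanish in the invariant state $\rho^m_t$. Therefore
\[
\rho^m_t(O_m)-\rho^m_0(O_m)=\int_0^t\rho^m_{t'}(\cD_{H_m}(O_m))\,dt'.
\]
The operator $\widetilde A$ is obtained by applying to $A$ the function $\gamma^{1/2}$ of $[H,\,\cdot\,]$, which is self-adjoint for the Hilbert--Schmidt product. It is thus continuous in $(H,\beta)$, and we may pass to the limit.\qed

\paragraph{Proof of Proposition \ref{lifetime}.}
For $H_0$ we have $\widetilde A=A$, unless $A$ is $X_x$ or $Y_x$ at an island spin. In that case $\widetilde A=A\,\gamma(\omega_x(\sigma))^{1/2}$, where $\omega_x(\sigma)$ is the energy change caused by flipping $x$. On functions of $(\varphi,s,\sigma)$, the map $\cD=\cD_{H_0}$ is therefore a classical Markov generator. Each of the $R$ data errors occurs at rate $1$, and each island spin flips at rate $2\gamma(\omega_x)\leq2$.

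\medskip
\noindent\emph{Step 1: the syndrome.} Fix $i\geq1$. The unitaries $K_{ij}+1-C_i$ belong to $\cA$, and so they preserve $\rho_t$. They generate a group that permutes transitively the $2^\ell$ subspaces in which $i$ is active and cell $i$ has a given sign pattern. Only the blank pattern has $s\neq0$. Summing over $i$ gives
\begin{equation}\label{syn}
\rho_t(\text{some index is active and }s\neq0)\leq2^{-\ell}.
\end{equation}

\medskip
\noindent\emph{Step 2: a Peierls estimate.} Let $\mu$ be the Gibbs measure of one island. We claim that $\mu(\text{critical})\leq\e^{-\ell}$.

Call two bonds adjacent if they belong to a common plaquette, so that each bond has at most six neighbors. A set of bonds is the set of violated bonds of some configuration if and only if it meets each plaquette an even number of times. Every union of connected components of such a set has the same property. Given a configuration, let $\Gamma$ be the union of those components of its violated bonds that contain a bond of the bottom row.

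There is a configuration with the same bottom row whose violated bonds are exactly $\Gamma$. Either each of its rows contains a bond of $\Gamma$, or one of its rows is constant. In the second case, if the island is critical, at least $(\ell-1)/2$ columns contain a bond of $\Gamma$. Thus $|\Gamma|\geq\ell/3$ for every critical configuration.

A set $\Gamma$ with $m$ bonds is found by examining at most $\ell+6m$ bonds one after another, starting from the bottom row. So there are at most $2^{\ell+6m}$ such sets. Each has probability at most $\e^{-2\beta m}$, since deleting it is an injective map on bond configurations that lowers the energy by $2m$. For $\beta\geq5$ we obtain
\[
\mu(\text{critical})\leq\sum_{m\geq\ell/3}(2^9\e^{-10})^m\leq\e^{-\ell}.
\]

\medskip
\noindent\emph{Step 3: the islands.} Functions of the bond variables of an island belong to $\cA$, and $\cD$ maps them to functions of the same kind. By \eqref{bal}, these variables have the same law in $\rho_t$ as in the Metropolis chain $\sigma_t$ started with all spins up. Criticality depends only on these variables.

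The chain is attractive. Hence it can be coupled with a chain $\eta_t$, started from $\mu$ conditioned on positive sign, so that $\sigma_t\geq\eta_t$ for all $t$ \cite[Chapter III]{Li}. Until $\eta_t$ becomes critical, both row sums are at least $3$.

In the stationary chain, the expected number of entries into the critical set during $[0,T]$ equals the expected number of exits. This is at most $2\ell T\mu(\text{critical})$. The conditioning costs a factor $2$. For $t\leq T$ it follows that
\begin{equation}\label{crit}
\rho_t(\text{a given island is critical})\leq2(1+2\ell T)\e^{-\ell}\leq6\ell T\e^{-\ell}.
\end{equation}

\medskip
\noindent\emph{Step 4: the record.} Let $i$ denote the active index, and set
\[
\theta_t=2^{1-M/q}\e^{R(T-t)},\qquad O_t=1_\cG\,\big(1-\theta_t2^{i/q}\big)_+.
\]
Then $O_t\in M_4\otimes\cA$ and $0\leq O_t\leq1_\cG$. Moreover, $O_t$ is Lipschitz and nondecreasing in $t$. We claim that for almost every $t\in[0,T]$,
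\begin{equation}\label{sub}
\partial_tO_t+\cD(O_t)\geq-R\,1_{\cG\cap\{s\neq0\}}-2\ell\,\#\{\text{critical islands}\}.
\end{equation}

At a point where $O_t=0$, the left side is nonnegative. Consider a point where $O_t>0$. It lies in $\cG$ and has $i<M-q$. A spin flip changes $O_t$ only if it occurs in the bottom row of a critical island, which accounts for the last term in \eqref{sub}. If $s\neq0$, the data errors contribute at least $-R$.

Suppose that $s=0$, so that $i$ is the last cell that is not blank. An error with syndrome $e$ activates the index $i'\in\{i+1,\dots,i+q\}$ with $e_{i'}=e$. It changes $w_{i'}$ from $0$ to $1$ and leaves the other $w$'s unchanged. Both $\varphi$ and $f$ are then shifted by $u(e)$, so the new point lies in $\cG$. The value of $O_t$ drops by at most $\theta_t2^{i/q}$. The sum of these drops over the $R$ errors is compensated by $\partial_tO_t=R\theta_t2^{i/q}$. This proves \eqref{sub}.

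By the choice of $M$ we have $\rho_0(O_0)\geq1-\theta_0\geq1-2^{1-\ell}$. There are $M\ell$ islands. Integrating \eqref{sub} with the help of \eqref{bal}, \eqref{syn} and \eqref{crit} gives
\[
\rho_t(\cG)\geq\rho_t(O_t)\geq1-2^{1-\ell}-RT2^{-\ell}-2\ell\cdot M\ell\cdot6\ell T^2\e^{-\ell},
\]
which is the stated bound.\qed

\paragraph{Proof of Proposition \ref{gadget}.}
We begin with one mediator. Let $H'$, $a$, $b$ be fixed self-adjoint operators that do not act on it. For large $\xi$ set $Q=\xi^3a+\xi^2b$ and
\[
H(\xi)=H'+\xi^5Z+XQ-\tfrac12\xi Za^2.
\]
The unitary $U_\xi=\exp(-\frac\ii2Y\arctan(Q/\xi^5))$ is within $O(\xi^{-2})$ of the identity, and
\[
U_\xi^*(\xi^5Z+XQ)U_\xi=Z\sqrt{\xi^{10}+Q^2}
=Z\big(\xi^5+\tfrac12\xi a^2+J_a(b)\big)+O(\xi^{-1}).
\]
The other terms of $H(\xi)$ have norm $O(\xi)$, so conjugation changes them by $O(\xi^{-1})$. Hence
\begin{equation}\label{one}
U_\xi^*H(\xi)U_\xi=H'+\xi^5Z+ZJ_a(b)+O(\xi^{-1}).
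\end{equation}

Now start from the operator $K$ and treat the internal vertices one at a time, parents before children. When $v$ is reached, its mediator occurs in a single term of the current operator. This term has the form $cX_{v^-}b_v=Z_vJ_a(b)$, where $c>0$,
\[
a=cX_{v^-}a_v,\qquad b=\sum_{w^-=v}b_w.
\]
Let $H'$ be the sum of the other terms, and replace the current operator by $H(\xi_v)$. This creates the three terms of \eqref{G} attached to $v$, with $\Delta_v=\xi_v^5$, and a term $\xi_v^2X_vb_w$ for each child $w$. After the last step we obtain \eqref{G}.

The unitary used at $v$ commutes with $Z_{v'}$ for every vertex $v'$ treated later. Hence the later terms $\Delta_{v'}Z_{v'}$ do not affect the error in \eqref{one}, and the errors simply add. Choose each $\xi_v$ so large that these errors, and the distances of the unitaries from the identity, both sum to at most $\epsilon$. Require also that $\Delta_v$ exceed $B$ plus the sum of the earlier $\Delta$'s. The product $U$ of the unitaries then has the stated properties.\qed

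\paragraph{Proof of Proposition \ref{tunnel}.}
For almost every $J$, the energy $H_J$ takes different values on different bond configurations. The operator $h(\delta)$ commutes with $X_v$ and $F$. In each of their four joint eigenspaces, $h(0)$ has simple spectrum indexed by the bond configurations, that is, by the pairs $\pm\sigma$. Following the eigenvectors continuously defines $U_\delta$.

The operator $Z_vZ_{x_0}$ commutes with $h(\delta)$ and anticommutes with $X_v$ and with $F$. So the eigenvalues $E^\pm_\sigma(\delta)$ depend on the eigenspace only through $X_vF=\pm1$.

Take $X_v=1$. The Schur complement formula for the vector $|\sigma\rangle\pm|{-\sigma}\rangle$ shows that $E=E^\pm_\sigma(\delta)$ solves
\[
E=H_J(\sigma)+\sum_{m\geq2}\delta^m\big(\alpha_m(E)\pm\alpha'_m(E)\big).
\]
Here $\alpha_m$ and $\alpha_m'$ are sums over paths of $m$ spin flips from $\sigma$ to $\sigma$ and to $-\sigma$, respectively, which avoid $\pm\sigma$ in between. The weight of a path is the product of $(E-H_J(\sigma'))^{-1}$ over its intermediate configurations $\sigma'$. For small $\delta$ the series converges uniformly in a complex neighborhood of $H_J(\sigma)$.

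We have $\alpha'_m=0$ for $m<n$. Subtracting the two equations therefore gives
\[
E^+_\sigma-E^-_\sigma=2\delta^n\tau(\sigma)+O(\delta^{n+1}),\qquad\tau(\sigma)=\alpha_n'(H_J(\sigma)).
\]
The number $\tau(\sigma)$ is a rational function of $J$. It is not identically zero, because at $J_{xy}=\sigma_x\sigma_y$ all its denominators are negative and all paths contribute with the same sign. Hence, for almost every $J$, it is nonzero for all $\sigma$. Setting $E_\delta=(E^++E^-)/2$ completes the proof.\qed

\paragraph{Proof of Proposition \ref{layout}.}
We first implement $V$ by a circuit, then convert the circuit into an expression, and finally place the expression in the plane. The system is divided into modules. Module $0$ contains the data and module $i$ contains cell $i$.

\medskip
\noindent\emph{Step 1: a circuit.} We allow the following gates:
\begin{itemize}
\item NOT, CNOT, Toffoli and swap gates on work qubits;
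\item a NOT on a work qubit, controlled by $Z_x$ at a bottom spin of an island, or by $X_xX_{x+1}$ or $Z_xZ_{x+1}$ on the data;
\item $X_xX_{x+1}$ or $Z_xZ_{x+1}$ on the data, controlled by a work qubit.
\end{itemize}
They all commute with $\bar X$, $\bar Z$ and the bond variables. We evaluate Boolean circuits by Bennett's method \cite{Be1}: compute with a fresh work qubit for each gate, copy the output, and undo the computation. With bounded fan-in and fan-out, each qubit takes part in a bounded number of gates.

Every check of the code is a product of pairs $Z_xZ_{x+1}$ or a product of pairs $X_xX_{x+1}$. Two such evaluations therefore write $s$ into a work register.

Next we compute the $C_i$ and $w_i$. A forward sweep through the modules determines which cells are blank, and carries along $s$ and the status of the last $q$ cells. A backward sweep carries the bit stating that all later cells are blank. We copy the results to the output qubits and undo everything else, including the writing of $s$.

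A further sweep reads the output qubits and the bottom spins. It carries to module $0$ the list of pairs that make up $D_i$, where $i$ is the active blank cell, if there is one. We apply these pairs and undo the sweep.

The result is a circuit $W$ with $W(\psi\otimes|0\rangle)=V\psi\otimes|0\rangle$. It has at most $\ell^C$ gates and qubits per module. Each qubit takes part in a bounded number of gates, and each gate acts within one module or two consecutive modules. The order of the gates follows a bounded number of sweeps through the modules.

\medskip
\noindent\emph{Step 2: an expression.} Let $p_0=|0\rangle\langle0|$ and $p_1=|1\rangle\langle1|$. For a gate $g$, take a fresh auxiliary qubit and set
\[
a=|1\rangle\langle0|\otimes g^*+|0\rangle\langle1|\otimes g.
\]
If $b$ does not act on the auxiliary qubit, then $J_aJ_aJ_{p_0}(b)=\frac12(p_0\otimes b+p_1\otimes g^*bg)$. Since $J_XJ_X(p_1)=\frac12$, we get
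\begin{equation}\label{conj}
J_XJ_XJ_{p_1}J_aJ_aJ_{p_0}(b)=\tfrac14\,g^*bg.
\end{equation}
Next let $b$ be arbitrary, and let $X$, $Z$, $p_0$ act on one work qubit. The map $J_Z$ removes the blocks of $b$ that are off-diagonal in this qubit, and so
\begin{equation}\label{comp}
J_XJ_XJ_{p_0}J_Z(b)=\tfrac12\,1\otimes\langle0|b|0\rangle.
\end{equation}

We start from the sum
\[
b=\sum_i\Lambda\widehat C_i+\sum_i\Lambda\widehat w_i+\sum_iJ_{\widehat C_i}\Big(\sum_j\Lambda F_{ij}\Big),
\]
where each leaf has its own coefficient $\Lambda_\alpha$. The summands are added one at a time, in the order of the modules, at vertices with label $1$. We then apply \eqref{conj} to the gates of $W$, from the last to the first. Finally we apply \eqref{comp} to every work qubit, including the output qubits, in the order of the modules.

Apart from a positive factor and the mediator signs, the result is $V^*bV$, acting as the identity on all work and auxiliary qubits. The signs and the $\Lambda_\alpha$ commute with every internal label. This proves (2) and (3). Inserting vertices with label $1$ along an edge of the tree changes only the $\zeta_\alpha$. We use such vertices to connect the end of one sweep to the beginning of the next.

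\medskip
\noindent\emph{Step 3: the plane.} Form a graph by joining each vertex of the tree to its parent and to the qubits on which its label acts. A leaf $F_{ij}$ is joined only to its parent and to the marked spin. This graph has bounded degree and at most $\ell^C$ vertices per module. Its edges join equal or consecutive modules.

Give each module a segment of length $\ell^C$ on a horizontal axis. The islands stand above the axis with their bottom rows on it, and the data qubits lie consecutively on it. A vertex whose label acts on an island or on the data is placed at the spin or pair to which it is joined. The six vertices in \eqref{conj} and their auxiliary qubit share a point. The vertices in \eqref{comp}, and those labelled by $\widehat C_i$ or $\widehat w_i$, are placed at their work qubit. Every other object gets its own point on the axis.

Draw each edge below the axis as a path that goes down, along a horizontal track, and up. Edges whose left ends lie in the same module use different tracks. Each lattice point then lies on a bounded number of paths.

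A gate that involves distant work qubits is now replaced by three stages. Nearest neighbor swaps through fresh qubits bring the work qubits along these paths, the gate is applied, and the swaps are undone. This gives the same unitary, tensored with the identity on the fresh qubits. Island spins and data qubits are never moved. We apply \eqref{conj} to each of the new gates.

Finally we insert vertices with label $1$ along the paths, so that every vertex is at bounded distance from its parent. We insert one more directly above each leaf $F_{ij}$. The tree traverses each path a bounded number of times. This proves (1) and (4).\qed

\paragraph{Proof of Proposition \ref{pin}.}
Given $\epsilon>0$, we construct one Hamiltonian for which all the required limits hold to accuracy $\epsilon$. The parameters are chosen in the order in which they appear.

\medskip
\noindent\emph{Step 1: the couplings.} Choose positive couplings $J$, as close to $1$ as we please, such that Proposition~\ref{tunnel} applies to every island. Require also that the total Ising energy $H_J$ separate the bond configurations of the whole system. Almost every $J$ has both properties.

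\medskip
\noindent\emph{Step 2: the value.} Set $\Lambda_\alpha=c_\alpha\tau$ at a leaf $F_{ij}$, where $\tau$ is the function for that island, and $\Lambda_\alpha=c_\alpha$ at the other leaves. Since $\tau$ vanishes nowhere, the real numbers $c_\alpha$ can be chosen so that
\[
\min|\zeta_\alpha\Lambda_\alpha|>2\sum_{\alpha'>\alpha}\max|\zeta_{\alpha'}\Lambda_{\alpha'}|
\qquad\text{for all }\alpha.
\]
The $K_\alpha$ commute and have spectrum in $\{-1,0,1\}$. Hence the bond variables, the $Z_v$ and the eigenvalue of $K$ determine the eigenvalues of all $K_\alpha$. Every projection in $\cA$ is thus a sum of joint eigenprojections of the bond variables, the $Z_v$ and $K$.

Choose the sign of $c_1$ so that $\zeta_1c_1<0$ when all $Z_v=-1$. If in addition no bond is violated, then the lowest eigenspace of $K$ has $C_0=1$. It is therefore contained in the range of $\Pi$.

\medskip
\noindent\emph{Step 3: the gadgets.} Apply Proposition~\ref{gadget} with $B=2\|K\|+1$. The resulting $G$ and $U$ commute with the bond variables. Fix a bond configuration. Distinct joint eigenvalues of the $Z_v$ and $K$ give eigenvalues of $\sum_v\Delta_vZ_v+K$ whose distance is bounded below in terms of $K$ alone. The lowest of them has all $Z_v=-1$ and $K$ minimal.

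Now take the error in Proposition~\ref{gadget} small. By the preliminaries, every projection in $\cA$ is then as close as we please to a sum of joint eigenprojections of the bond variables and $G$. Likewise, the lowest eigenspace of $G$ with no violated bond lies as close as we please to the range of $\Pi$.

\medskip
\noindent\emph{Step 4: tunneling.} Let $G'$ be $G$ without the terms $\lambda_vc_\alpha X_{v^-}\tau F_{ij}$ of the leaves $F_{ij}$. By Proposition~\ref{layout}, the terms of $G'$ have bounded range. For $\eta>0$ set
\[
H^\eta=\sum_{i,j}h_{ij}(\delta_{ij})+\eta G',\qquad\delta_{ij}^{\,n}=\eta\lambda_vc_\alpha.
\]
Here $v$ is the leaf $F_{ij}$, and $h_{ij}$ is the operator \eqref{tun} for that island and the mediator $v^-$. The real root $\delta_{ij}$ exists because $n$ is odd.

The operators $h_{ij}$ act on disjoint sets of qubits. Let $U^\eta$ be the product of the unitaries of Proposition~\ref{tunnel}. As $\eta\to0$, we have $U^\eta\to1$ and
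\[
(U^\eta)^*H^\eta U^\eta=E^\eta+\eta G+o(\eta),
\]
where $E^\eta$ is a function of the bond variables that converges to $H_J$.

Distinct joint eigenvalues of the bond variables and $G$ give eigenvalues of $E^\eta+\eta G$ that are at least $c\eta$ apart, with $c>0$ independent of small $\eta$. So each of these joint eigenprojections is a limit of spectral projections of $H^\eta$. The lowest cluster corresponds to no violated bond and to $G$ minimal. We fix $\eta$ sufficiently small. All terms of $H^\eta$ commute with $\bar X$ and $\bar Z$, and those of $H^\eta-H_0$ are as small as we please.

\medskip
\noindent\emph{Step 5: degeneracies.} Let $Q$ be a generic real combination of the operators $Z_xZ_{x+1}$ on the data and $Z_x$ on all other qubits. It acts on $\cH'$ and has simple spectrum there. The discriminant of $H^\eta+tQ$ on $\cH'$ is therefore a nonzero polynomial in $t$. For all sufficiently small $t\neq0$, the ground space of $H^\eta+tQ$ in $\cH$ is two-dimensional. By the preliminaries, the approximations obtained above persist.\qed

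\paragraph{Proof of Theorem \ref{main}.}
Take $\ell=6\lceil\log N\rceil+1$, so that $M\leq CT\ell^4$. Place $k$ copies of the rectangle of Proposition~\ref{layout} end to end. They form a strip of height $h$, length $\lambda\geq h$ and area $\lambda h\leq kT\ell^C$. With $w=\lceil\sqrt{\lambda h}\rceil$, the map
\[
(x,y)\mapsto\big({\rm dist}(x,2w\mathbb Z),\;y+\lfloor hx/w\rfloor\big)
\]
folds the strip into a square of side $Cw$. It has bounded multiplicity and stretches distances by a bounded factor. After a bounded dilation, every qubit can be given its own site. If $a$ and $L_0$ are large enough, the result fits in $\{1,\dots,L\}^2$.

Each copy receives the Hamiltonian $H_m$ of Proposition~\ref{pin}, and each unused qubit receives a tiny field. For large $m$, statement (1) holds and the ground space has dimension $2^k$. The ground space of one copy has the form $\mathbb C^2\otimes\psi_m$, and the distance of $\psi_m$ from the subspace $s=0$ tends to zero. Since the code has distance $\ell>\log N$, statement (2) follows for large $m$.

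Because the construction fits in the square, we have $M\ell^3\leq N$ and $T\leq2+RT\leq M\leq N$. Moreover, $2^{-\ell}\leq N^{-4}$ and $\e^{-\ell}\leq N^{-6}$. The bound of Proposition~\ref{lifetime} is therefore at most $13N^{-3}$.

We claim that for large $m$, a single copy has $\rho^m_t(\cG)\geq1-14N^{-3}$ for all $t\in[0,T]$ and $\beta\in[5,L]$. Otherwise there are counterexamples $(t_m,\beta_m)$ along a subsequence, and we may assume that they converge. The initial states commute with $H_m$ and have $\varphi=0$, so Proposition~\ref{balance} provides a limit $\rho_t$. By Proposition~\ref{pin}, the state $\rho_0$ is supported in the range of $\Pi$. This contradicts Proposition~\ref{lifetime}.

The copies do not interact, so \eqref{davies} is the sum of their generators and their entanglement fidelities multiply. The total fidelity is at least $1-14kN^{-3}\geq1-1/N$, which proves (3).\qed

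\end{document}
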